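\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Thresholds for the DP Color Function of a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,m)$ is the counterpart for DP-coloring of the chromatic polynomial $P(G,m)$. Mudrock and Thomason proved that every graph $G$ satisfies $P_{DP}(K_1\vee G,m)=P(K_1\vee G,m)$ once $m$ is large enough, and they raised the problem of finding the threshold. We determine its worst case exactly for large maximum degree and for large order. Among graphs of large maximum degree $\Delta$, the greatest threshold is $\Delta^2-\Delta+2$, and it is attained precisely when $K_{\Delta,\Delta}$ is a component. Among graphs of large order $n$, it is $\lfloor n^2/4\rfloor$. We also show that the threshold is always at most $c+O(\Delta)$, where $c$ is the largest number of 4-cycles through an edge, and that it equals $c+O(\Delta)$ for every triangle-free graph.
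\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, $[m]=\{1,\ldots,m\}$, and logarithms are natural. The degree, neighborhood, and closed neighborhood of a vertex $v$ are written $d(v)$, $N(v)$, and $N[v]$. Joining a new vertex to every vertex of $G$ produces the \emph{cone} $K_1\vee G$.

\subsection{List Coloring and DP-Coloring}

In list coloring, due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}, one seeks a proper coloring in which each vertex takes a color from its own list. DP-coloring, due to Dvo\v{r}\'{a}k and Postle~\cite{DP15}, also lets each edge decide which pairs of colors conflict.

Formally, a \emph{cover} of $G$ is a graph $H$ together with a partition of $V(H)$ into independent sets $L(v)$, $v\in V(G)$, called \emph{lists}. The edges between $L(u)$ and $L(v)$ must form a matching when $uv\in E(G)$, and there are none otherwise. (Lists are often made into cliques, which does not affect what we count.) The elements of $L(v)$ \emph{lie over} $v$. A \emph{coloring} of the cover is an independent set of $H$ with one vertex in each list. The cover is \emph{$m$-fold} if all lists have size $m$, and \emph{full} if the matching over every edge is perfect.

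\subsection{Counting Colorings and the Threshold of a Cone}

The chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of $G$. The list color function $P_\ell(G,m)$ is the least number of proper colorings from an assignment of lists of size $m$. Donner~\cite{D92} proved that the two agree for large $m$. After quantitative versions in terms of the number of edges~\cite{WQ17,DZ23}, Zhang and Dong recently obtained the following.

\begin{thm}[\cite{ZD26}]\label{thm:list}
If $G$ has maximum degree $\Delta\ge3$ and $m\ge 23.41\Delta$, then $P_\ell(G,m)=P(G,m)$.
\end{thm}

Kaul and Mudrock~\cite{KM19} defined the \emph{DP color function} $P_{DP}(G,m)$ as the least number of colorings of an $m$-fold cover of $G$. It is at most $P(G,m)$, and they showed that it is eventually smaller when $G$ has even girth (see~\cite{KMSU} for the asymptotics of the gap). Mudrock and Thomason showed that the gap is always small, and that it disappears for cones.

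\begin{thm}[\cite{MT20}]\label{thm:MT}
Let $G$ be a graph of order $n$.\\
(i) If $g\geq 3$ is odd and $G$ has girth $g$ or $g+1$, then $P(G,m)-P_{DP}(G,m)=O(m^{n-g})$ as $m\to\infty$.\\
(ii) For all sufficiently large $m$, $P_{DP}(K_1\vee G,m)=P(K_1\vee G,m)$.
\end{thm}

Further sufficient conditions for eventual equality appear in~\cite{DY21,ZD22}. The proof of (ii) in~\cite{MT20} takes $m$ exponential in $|E(G)|$, and that paper proposes studying how large $m$ really has to be. Becker et al.~\cite{BH22} defined the \emph{threshold} $\tau_{DP}(M)$ as the least $N\ge\chi(M)$ such that $P_{DP}(M,m)=P(M,m)$ for all $m\ge N$. They asked the following, as well as its analogue for $K_p\vee G$.

\begin{ques}[\cite{BH22,MT20}]\label{ques}
What is $\tau_{DP}(K_1\vee G)$?
\end{ques}

They answered it when $G$ is a disjoint union of cycles. We know of no earlier bound for general $G$ that depends on the maximum degree alone.

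\subsection{Summary of Results}

Our first two theorems are sharp forms of Theorem~\ref{thm:MT}(ii). In both, $m_0$ is an absolute constant.

\begin{thm}\label{thm:degree}
Suppose $G$ has maximum degree at most $\Delta$ and $m\ge\max\{m_0,\Delta^2-\Delta+1\}$. Then
$$P_{DP}(K_1\vee G,m)=P(K_1\vee G,m),$$
unless $m=\Delta^2-\Delta+1$ and $K_{\Delta,\Delta}$ is a component of $G$, in which case equality fails. Moreover, $\tau_{DP}(K_1\vee K_{\Delta,\Delta})\ge\Delta^2-\Delta+2$ for every $\Delta\ge2$.
\end{thm}

\begin{thm}\label{thm:order}
If $G$ has at most $n$ vertices and $m\ge\max\{m_0,\lfloor n^2/4\rfloor\}$, then $P_{DP}(K_1\vee G,m)=P(K_1\vee G,m)$. For every $n\ge4$, some graph $G$ of order $n$ has $\tau_{DP}(K_1\vee G)\ge\lfloor n^2/4\rfloor$.
\end{thm}

So the largest thresholds are exactly $\Delta^2-\Delta+2$ and $\lfloor n^2/4\rfloor$ for all but finitely many $\Delta$ and $n$. We do not compute $m_0$, and we do not settle the remaining small values. Some such constant is necessary in Theorem~\ref{thm:degree}, since equality fails at $m=4$ when $G$ consists of two disjoint 4-cycles~\cite{BH22}.

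Our last theorem answers Question~\ref{ques} to within $O(\Delta)$ for each triangle-free graph.

\begin{thm}\label{thm:local}
There is an absolute constant $C$ with the following property. Suppose $G$ has maximum degree $\Delta\ge1$, and let $c$ be the largest number of 4-cycles through an edge of $G$. Then $\tau_{DP}(K_1\vee G)\le c+C\Delta$. If $G$ is triangle-free, then also $\tau_{DP}(K_1\vee G)\ge c-C\Delta$.
\end{thm}

In particular, a bound linear in $\Delta$, as in Theorem~\ref{thm:list}, holds for the cones of $C_4$-free graphs and of planar graphs, although it fails for cones in general.

\section{Proofs of Results}

Our strategy is to replace the matchings of a cover by identity matchings, one at a time, while following a geometric mean of numbers of colorings. We first set up notation and give the extremal examples.

Write $Z(H)$ for the number of colorings of a cover $H$, with $Z=1$ for the empty cover. For a vertex $v$ of $G$, let $H-v$ be the cover of $G-v$ obtained by deleting $L(v)$. Throughout, $M=K_1\vee G$ and
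$$q=m-1,\qquad\text{so that}\qquad P(M,m)=mP(G,q).$$
Adding edges to a cover creates no colorings, so we need only consider full $m$-fold covers of $M$. As in~\cite{KM19,MT20,BH22}, we take $L(v)=\{v\}\times[m]$ and label so that every matching at the apex is the identity. After orienting $G$, the cover is described by a family $\sigma$ of permutations of $[m]$: for $e=uv\in E(G)$, the vertex $(u,a)$ is adjacent to $(v,\sigma_e(a))$. Let $S_e$ be the set of points moved by $\sigma_e$, and let $s_e=|S_e|$. We call $e$ \emph{twisted} if $s_e>0$. To \emph{straighten} $e$ is to replace $\sigma_e$ by the identity.

Let $H_j=H_j(\sigma)$ be the $q$-fold cover of $G$ induced by $V(G)\times([m]-\{j\})$. Its matching over $e$ has $q-1$ edges if $j\in S_e$ and is perfect otherwise. The cover of $M$ has $\sum_jZ(H_j)$ colorings. When $q$ exceeds the maximum degree of $G$, each $Z(H_j)$ is positive, and we put
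$$\Psi(\sigma)=\sum_{j=1}^m\log\frac{Z(H_j(\sigma))}{P(G,q)}.$$
By the AM-GM inequality, $P_{DP}(M,m)=P(M,m)$ provided $\Psi(\sigma)\ge0$ for all $\sigma$.

For an edge $e=uv$ we use the following notation. Let $t$ be the number of triangles containing $e$. Let $X_1=N(u)-N[v]$, $X_2=N(v)-N[u]$, and $r_i=|X_i|$, and let $\mu$ be the number of nonadjacent pairs in $X_1\times X_2$. Given $H=H_j(\sigma)$ and colors $a,b\ne j$, let $A_a$ and $B_b$ be the sets of neighbors of $(u,a)$ and $(v,b)$ that lie in $H-u-v$. For a uniformly random coloring $I$ of $H-u-v$, define
$$\alpha(a)=\Pr[I\text{ meets }A_a],\quad \beta(b)=\Pr[I\text{ meets }B_b],\quad F(a,b)=\Pr[I\text{ meets both }A_a\text{ and }B_b].$$
Finally, let $E_j=\{(a,\sigma_e(a)):a\in S_e,\ j\notin\{a,\sigma_e(a)\}\}$. Then $|E_j|\le|S_e-\{j\}|$, and
\begin{equation}\label{eq:count}
\sum_j|S_e-\{j\}|=qs_e,\qquad \sum_j|E_j|=(q-1)s_e.
\end{equation}

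\begin{lem}\label{lem:step}
Suppose straightening $e$ turns $H=H_j(\sigma)$ into $H'$, and $Z(H-u-v)>0$. Then $Z(H)-Z(H')=D\cdot Z(H-u-v)$, where
$$D=\sum_{a\in S_e-\{j\}}F(a,a)-\sum_{(a,b)\in E_j}F(a,b)+\one_{j\in S_e}\bigl(1-\alpha(\sigma_e^{-1}(j))-\beta(\sigma_e(j))\bigr).$$
If $Z(H),Z(H')>0$ and $W=Z(H)/Z(H-u-v)$, then $\log Z(H)-\log Z(H')\ge D/W$.
\end{lem}

\begin{proof}
Start with the empty matching over $e$. Inserting $(u,a)(v,b)$ destroys $Z(H-u-v)(1-\alpha(a)-\beta(b)+F(a,b))$ colorings, and different edges destroy different colorings. Subtracting the totals for the two matchings gives the identity. The inequality follows from $\log x\ge1-1/x$.
\end{proof}

\begin{lem}\label{lem:single}
Suppose no edge other than $e=uv$ is twisted, $q\ge2$, and $P(G-u-v,q)>0$. In a uniformly random proper $q$-coloring of $G-u-v$, let $\xi_1$, $\xi_2$, and $\zeta$ count the colors appearing on $N(u)-\{v\}$, on $N(v)-\{u\}$, and on both. Then
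$$\sum_jZ(H_j)-P(M,m)=\frac{s_e}{q}\,P(G-u-v,q)\;\E\bigl[m(\zeta+1)-(\xi_1+1)(\xi_2+1)\bigr].$$
\end{lem}

\begin{proof}
By the symmetry of the colors, $\alpha(a)=\E\xi_1/q$, $\beta(b)=\E\xi_2/q$, $F(a,a)=\E\zeta/q$, and $F(a,b)=\E[\xi_1\xi_2-\zeta]/(q(q-1))$ for $a\ne b$. Sum Lemma~\ref{lem:step} over $j$ using~\eqref{eq:count}.
\end{proof}

\begin{pro}\label{pro:examples}
We have $P_{DP}(M,m)<P(M,m)$ in each of the following cases.\\
(i) $\Delta\ge2$, $m=\Delta^2-\Delta+1$, and $G$ is a $q$-colorable graph with a component $K_{\Delta,\Delta}$.\\
(ii) $n\ge4$, $m=\lfloor n^2/4\rfloor-1$, and $G$ is formed from $K_{n-2}$ and a disjoint edge $uv$ by joining $u$ to $\lfloor n/2\rfloor-1$ vertices of the clique and $v$ to the others.
\end{pro}

\begin{proof}
Twist only $uv$, which in (i) is any edge of the $K_{\Delta,\Delta}$. In both cases $\zeta=0$, so by Lemma~\ref{lem:single} we need $\E[(\xi_1+1)(\xi_2+1)]>m$. In (ii), $q\ge n-2$ and this product always equals $\lfloor n^2/4\rfloor$.

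In (i), put $r=\Delta-1$, so that $q=r^2+r$. Given the colors on one side of the remaining $K_{r,r}$, the colors on the other side are independent and uniform on a set of size at least $r^2$. The conditional expectation of the number of distinct ones is thus at least $r-\binom r2r^{-2}$. Hence
\[\E[(\xi_1+1)(\xi_2+1)]\ge\Bigl(r+\frac12+\frac1{2r}\Bigr)^2>r^2+r+1=m.\qedhere\]
\end{proof}

\subsection{Estimates for Nearly Full Covers}

From now on $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$ and $q/\Delta$ exceeds a large absolute constant. No implied constant depends on $G$, $q$, or the cover.

Fix $K\in\N$. A cover of an induced subgraph $J$ of $G$ is \emph{nearly full} if each list has between $q-K$ and $q$ vertices, and the matching over each edge of $J$ has at least $q-K$ edges. The \emph{defect} of $x\in L(v)$ is $\delta(x)=d_J(v)-d_H(x)$, and $\delta(Y)=\sum_{x\in Y}\delta(x)$. Thus $\delta(L(v))\le K\Delta$, and passing from $H$ to $H-v$ increases no defect. The cover is \emph{flat} if any two vertices that have a common neighbor and lie over adjacent vertices are themselves adjacent.

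Conditioning a random coloring on $x\notin I$ amounts to deleting $x$. Conditioning on $x\in I$, where $x\in L(v)$, amounts to deleting the neighbors of $x$ from $H-v$. Deleting at most one vertex from each list preserves flatness and increases $K$ by at most 2, and each deleted vertex raises the defects of its neighbors by 1. Each part of the next lemma is proved for every fixed $K$, so earlier parts apply to such conditioned covers. Only boundedly many values of $K$ occur in the paper.

\begin{lem}\label{lem:marg}
Let $I$ be a uniformly random coloring of a nearly full cover $H$ of $J$. Let $x\in L(v)$ and $d=d_J(v)$.\\
(i) $\Pr[x\in I]=q^{-1}(1+O(\Delta/q))$.\\
(ii) If $\Delta\le3\sqrt q$, then
$$\Pr[x\in I]=\frac1q+\frac{\delta(x)}{q^2}+O(q^{-2}),\qquad \frac{Z(H)}{Z(H-v)}=|L(v)|(1-1/q)^d(1+O(1/q)).$$
(iii) Suppose also that $H$ is flat. Let $\rho=(1-1/q)^d\exp(-T/q^2)$, where $v$ lies in $T$ triangles of $J$. Then
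$$\Pr[x\in I]\le\frac{1+O(\delta(x)/q+q^{-3/2})}{|L(v)|},\qquad \frac{Z(H)}{Z(H-v)}=|L(v)|\,\rho\,(1+O(q^{-3/2})).$$
\end{lem}

\begin{proof}
We iterate the recursion familiar from correlation decay arguments~\cite{GK12}. Let $R(x)$ be the probability that a random coloring of $H-v$ misses $N_H(x)$. Then
\begin{equation}\label{eq:rec}
\frac{Z(H)}{Z(H-v)}=\sum_{x'\in L(v)}R(x'),\qquad \Pr[x\in I]=\frac{R(x)}{\sum_{x'\in L(v)}R(x')}.
\end{equation}
Given the rest of a coloring, at least $q-K-\Delta$ elements of a list are available, so any vertex is chosen with probability at most $2/q$. Hence $R(x)=1-O(\Delta/q)$, which proves (i).

For (ii), delete the $d-\delta(x)$ neighbors of $x$ one at a time, applying (i) at each step. This gives
$$R(x)=(1-1/q)^{d-\delta(x)}(1+O(1/q))=(1-1/q)^d\bigl(1+\delta(x)/q+O(1/q)\bigr).$$
Now use~\eqref{eq:rec} and $\delta(L(v))=O(\sqrt q)$.

For (iii), repeat this with (ii) in place of (i). When a neighbor of $x$ is reached, its defect is its defect $\delta'$ in $H-v$ plus the number of its neighbors already deleted. Therefore
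$$R(x)=(1-1/q)^{d-\delta(x)}\exp\Bigl(-\frac{\delta'(N_H(x))+|E(H[N_H(x)])|}{q^2}+O(q^{-3/2})\Bigr).$$
By flatness, $|E(H[N_H(x)])|=T-O(\delta(x)\sqrt q)$. So
$$R(x)=\rho\exp\bigl(-\delta'(N_H(x))/q^2+O(\delta(x)/q+q^{-3/2})\bigr).$$
The sets $N_H(x)$ with $x\in L(v)$ are disjoint, so $\sum_x\delta'(N_H(x))\le K\Delta^2=O(q)$. Thus $R$ has average $\rho(1+O(q^{-3/2}))$ on $L(v)$, and~\eqref{eq:rec} gives (iii).
\end{proof}

Until the end of Subsection~\ref{sub:main} we assume that $q$ is large and $\Delta\le3\sqrt q$. We record some facts about an edge $e=uv$ and the cover $H=H_j(\sigma)$. With defects measured in $H$, put
$$\eta(a)=\eta_j(a)=\delta((u,a))+\delta((v,a))+\frac{\delta(A_a)+\delta(B_a)}{\sqrt q}.$$
The defects of a fixed vertex in the covers $H_j(\sigma)$ that contain it sum to at most $\Delta$. So do the defects in one list of one such cover. Hence
\begin{equation}\label{eq:eta}
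\sum_{j\ne a}\eta_j(a)=O(\sqrt q)\ \text{ for each }a,\qquad \sum_{a\ne j}\eta_j(a)=O(\sqrt q)\ \text{ for each }j.
\end{equation}
Call two vertices \emph{compatible} if they are nonadjacent and lie in different lists. By Lemma~\ref{lem:marg}(i) and a union bound, compatible $y,z\in A_a\cup B_b$ satisfy
\begin{equation}\label{eq:pair}
\frac{1-O(q^{-1/2})}{q^2}\le\Pr[I\cap(A_a\cup B_b)=\{y,z\}]\le\Pr[y,z\in I]\le\frac{1+O(q^{-1/2})}{q^2}.
\end{equation}

\subsection{Edges That Lie in Triangles}

Let $\sigma^*$ be obtained from $\sigma$ by straightening every edge that lies in a triangle of $G$. Straightening one edge can destroy triangles of the cover, and we compensate for this with a correction term.

\begin{pro}\label{pro:triangles}
Suppose $m-(r_1+1)(r_2+1)\ge t\sqrt q/3$ for every edge with $t\ge1$. If $\sigma\ne\sigma^*$, then $\Psi(\sigma)\ge\Psi(\sigma^*)+\frac12q^{-5/2}$.
\end{pro}

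\begin{proof}
Let $T_3(H)$ and $T_4(H)$ count the copies of $K_3$ and $K_4$ in a cover $H$. Every 4-cycle of $H$ lies over a 4-cycle of $G$. Let $Q(H)$ count the induced 4-cycles of $H$ that lie over a 4-cycle with a chord. Put
$$g(H)=\frac{T_3(H)}{q^3}+\frac{2T_4(H)-Q(H)}{q^4},\qquad \phi(H)=\log Z(H)+g(H).$$
A clique of $G$ has at most $q$ copies over it in $H_j(\sigma)$. Each $K_3$ and $K_4$ has exactly $q$ copies over it in $H_j(\sigma^*)$, and $Q(H_j(\sigma^*))=0$. So $g(H_j(\sigma))\le g(H_j(\sigma^*))$.

Straighten the twisted edges with $t\ge1$ in nonincreasing order of $t$. It suffices to show that each step lowers $\sum_j\phi(H_j)$ by at least $\frac12q^{-5/2}$. Consider the step at $e=uv$. At this moment every twisted edge lies in at most $t$ triangles.

Fix $j$ and colors $a,b\ne j$, possibly equal, and let $k=|A_a\cap B_b|\le t$. Call a pair in $(A_a-B_b)\times(B_b-A_a)$ \emph{principal} if it lies over one of the $r_1r_2-\mu$ edges between $X_1$ and $X_2$. Among the pairs in this product, let $R_0$ be the set of compatible principal pairs, $R_1$ the set of other compatible pairs, and $p$ the number of adjacent pairs that are not principal. Let $p'$ be the number of unordered nonadjacent pairs in $A_a\cap B_b$. Set
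$$f=(d(u)-1)(d(v)-1)-r_1r_2+\mu\ge0,\qquad \varepsilon=\frac{t+\mu q^{-1/2}}{q^2}+\frac{\eta(a)+\eta(b)}{q^{3/2}}.$$

\emph{The change in $g$.} Inserting $(u,a)(v,b)$ into an empty matching over $e$ increases $T_3$ by $k$, $T_4$ by $\binom k2-p'$, and $Q$ by $p-p'$. So it increases $g$ by
$$g(a,b)=kq^{-3}+(k^2-k-p-p')q^{-4}.$$
These increments add over the edges of a matching, since each subgraph counted meets each list at most once. By Lemma~\ref{lem:marg}(ii), $W=W_0(1+O(1/q))$ with $W_0=q^2-q(d(u)+d(v))$. As $k^2+p+p'=O(t\sqrt q)$, we get
\begin{equation}\label{eq:Wg}
Wg(a,b)=\frac kq+\frac{k^2-k(d(u)+d(v))-p-p'}{q^2}+O(t/q^2).
\end{equation}

\emph{Pairs that are not principal.} Let $F_1$ be the probability that $I$ meets $A_a\cap B_b$ or contains a pair in $R_1$. By the Bonferroni inequalities, Lemma~\ref{lem:marg}, and~\eqref{eq:pair}, the probability that $I$ meets $A_a\cap B_b$ is
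$$\frac kq-\frac{p'}{q^2}+O\Bigl(\frac{k+\delta(A_a)}{q^2}+\frac{k^2}{q^{5/2}}+\frac{k^3}{q^3}\Bigr)=\frac kq-\frac{p'}{q^2}+O(\varepsilon).$$
Since $|R_1|\le\mu+O(t\sqrt q)$, it follows from~\eqref{eq:pair} that $I$ misses $A_a\cap B_b$ and contains a pair in $R_1$ with probability $|R_1|/q^2+O(\varepsilon)$. To count $R_1$, start with all $(|A_a|-k)(|B_b|-k)$ pairs. Remove the principal pairs, the $p$ other adjacent pairs, and at most $t$ pairs within a single list. The sizes of $A_a$ and $B_b$ fall short of $d(u)-1$ and $d(v)-1$ by at most $\eta(a)$ and $\eta(b)$, so
$$|R_1|=f-k(d(u)+d(v))+k^2-p+O\bigl(t+(\eta(a)+\eta(b))\sqrt q\bigr).$$
Comparison with~\eqref{eq:Wg} gives $F_1=Wg(a,b)+f/q^2+O(\varepsilon)$.

\emph{Principal pairs.} If $(y,z)\in R_0$ and $y,z$ have $\lambda(y,z)$ common neighbors in $H-u-v$, then two uses of Lemma~\ref{lem:marg}(ii) give
$$\Pr[y,z\in I]\le q^{-2}+O\bigl((1+\delta(y)+\delta(z)+\lambda(y,z))q^{-3}\bigr).$$
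The vertices $y,z$ and any such common neighbor lie over a triangle of $G$, and this ordered triangle determines all three. The triangle has a twisted edge, because $y$ and $z$ are nonadjacent. That edge is one of the $O(q)$ edges meeting $X_1\cup X_2$, and it lies in at most $t$ triangles. Hence $\sum_{R_0}\lambda(y,z)=O(tq)$, and
$$\sum_{(y,z)\in R_0}\Pr[y,z\in I]\le(r_1r_2-\mu)/q^2+O(\varepsilon).$$

\emph{Summation.} The difference $F(a,b)-F_1$ lies between 0 and the last sum. Therefore
$$\frac f{q^2}-O(\varepsilon)\le F(a,b)-Wg(a,b)\le\frac{f+r_1r_2-\mu}{q^2}+O(\varepsilon).$$
By Lemma~\ref{lem:step}, $W(\phi(H)-\phi(H'))$ is at least the expression for $D$ with $F-Wg$ in place of $F$. The terms $f/q^2$ contribute a nonnegative amount, as $|E_j|\le|S_e-\{j\}|$. The term $-\mu$ absorbs the error $O(\mu q^{-1/2})$. Also $\alpha(a)+\beta(b)\le(r_1+r_2+O(t))/q$ by Lemma~\ref{lem:marg}(i). Thus
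$$W(\phi(H)-\phi(H'))\ge\one_{j\in S_e}\Bigl(1-\frac{r_1+r_2+O(t)}q\Bigr)-\sum_{a\in S_e-\{j\}}\Bigl(\frac{r_1r_2+O(t)}{q^2}+O(\eta_j(a)q^{-3/2})\Bigr).$$
Divide by $W=W_0(1+O(1/q))$ and sum over $j$, using~\eqref{eq:count} and~\eqref{eq:eta}. The step lowers $\sum_j\phi(H_j)$ by at least
$$\frac{s_e}{qW_0}\bigl(m-(r_1+1)(r_2+1)-O(t)\bigr)\ge\frac{s_e}{q^3}\cdot\frac{t\sqrt q}{4}.$$
Since $s_e\ge2$, this completes the proof.
\end{proof}

\subsection{Edges That Lie in No Triangle}

For the remaining edges we need the cost of straightening to within a fraction of one color. Suppose $e=uv$ has $t=0$. Order $X_1$ and $X_2$ arbitrarily. For $h\in\{1,2\}$, let $\nu_{h,i}$ be the number of earlier vertices of $X_h$ that are not adjacent to its $i$th vertex. Define
$$\pi_1=\frac{q+r_2}{q^2},\qquad\pi_2=\frac{q+r_1}{q^2},\qquad \Sigma_h=\sum_{i=1}^{r_h}(1-\pi_h)^{\nu_{h,i}},\qquad \kappa(e)=(\Sigma_1+1)(\Sigma_2+1)-\frac34\mu.$$
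Each summand of $\Sigma_h$ is $1-O(q^{-1/2})$, and $\Sigma_h\le r_h$.

\begin{lem}\label{lem:fine}
Suppose $H=H_j(\sigma)$ is flat and $t=0$. Let $\mu_a$ be the number of nonadjacent pairs in $A_a\times B_a$. The following hold for all $a,b\ne j$.\\
(i) $F(a,a)\ge(1-O(q^{-1/2}))\mu_a/q^2$.\\
(ii) $\displaystyle F(a,b)\le\frac{\Sigma_1\Sigma_2}{q(q-1)}+O\Bigl(\frac{1+\mu+\mu_a+\mu_b}{q^{5/2}}+\frac{\eta(a)+\eta(b)}{q^2}\Bigr)$.\\
(iii) If $j\in S_e$ and one of $(u,\sigma_e^{-1}(j))$ and $(v,\sigma_e(j))$ has maximum defect in $H$, then
$$\alpha(\sigma_e^{-1}(j))+\beta(\sigma_e(j))\le(\Sigma_1+\Sigma_2)/q+O(q^{-3/2}).$$
\end{lem}

\begin{proof}
Statement (i) follows from~\eqref{eq:pair}.

For (ii), let $y_i\in A_a$ lie over the $i$th vertex of $X_1$ and let $z_l\in B_b$ lie over the $l$th vertex of $X_2$, whenever such vertices exist. Call $(i,l)\in[r_1]\times[r_2]$ \emph{good} if $y_i$ and $z_l$ exist and are nonadjacent, and \emph{bad} otherwise. Splitting according to the first elements of $A_a$ and $B_b$ in $I$, we have
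\begin{equation}\label{eq:first}
F(a,b)=\sum_{(i,l)\text{ good}}\Pr[y_i,z_l\in I]\;\Pr[y_{i'},z_{l'}\notin I\text{ for all }i'<i,\ l'<l\mid y_i,z_l\in I].
\end{equation}
If a good pair lies over an edge of $G$, then $y_i$ and $z_l$ have no common neighbor, by flatness. Conditioning on $y_i\in I$ then does not increase the defect of $z_l$, and it leaves at least $q-1$ vertices in its list. So Lemma~\ref{lem:marg}(iii) gives
\begin{equation}\label{eq:finepair}
\Pr[y_i,z_l\in I]\le\frac{1+O\bigl((\delta(y_i)+\delta(z_l))/q+q^{-3/2}\bigr)}{q(q-1)}.
\end{equation}
There are at most $\mu$ other good pairs. By~\eqref{eq:pair} they satisfy~\eqref{eq:finepair} up to an additive $O(q^{-5/2})$.

Now fix a good pair $(i,l)$ and condition on $y_i,z_l\in I$. Consider those $y_{i'}$ with $i'<i$ for which $(i',l)$ is good and the $i'$th and $i$th vertices of $X_1$ are nonadjacent. Consider also the vertices $z_{l'}$ defined symmetrically. All of these survive the conditioning. If $h_{il}$ bad pairs have first entry $i$ or second entry $l$, then the goodness requirement excludes at most $h_{il}$ of the $\nu_{1,i}+\nu_{2,l}$ candidates.

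At least $r_2-\eta(a)-\mu_a$ vertices of $B_a$ are adjacent to both $y_i$ and $y_{i'}$. The conditioning deletes them, and each adds to the defect of $y_{i'}$, except possibly one in the list of $z_l$. Put $\theta=1+\mu_a+\mu_b+\eta(a)+\eta(b)=O(q)$. Then $y_{i'}$ has defect at least $r_2-\theta$. Likewise, using $A_b$, each $z_{l'}$ has defect at least $r_1-\theta$. Delete the vertices under consideration one at a time. By Lemma~\ref{lem:marg}(ii), each $y_{i'}$ has conditional probability at least $\pi_1-O(\theta/q^2)$ of being in $I$ when it is reached, and each $z_{l'}$ at least $\pi_2-O(\theta/q^2)$. The second factor in~\eqref{eq:first} is therefore at most
$$(1-\pi_1)^{\nu_{1,i}}(1-\pi_2)^{\nu_{2,l}}+O(h_{il}/q+\theta q^{-3/2}).$$
If there are $N$ bad pairs, then $\sum h_{il}\le(r_1+r_2)N$. So the sum of these bounds over the good pairs is at most
$$\Sigma_1\Sigma_2-N/2+O(Nq^{-1/2})+O(\theta q^{-1/2})\le\Sigma_1\Sigma_2+O(\theta q^{-1/2}).$$
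Together with~\eqref{eq:finepair} and $\sum_{i,l}(\delta(y_i)+\delta(z_l))=O(q(\eta(a)+\eta(b)))$, this proves (ii).

For (iii), let $k\ge1$ be the maximum defect, let $a=\sigma_e^{-1}(j)$, and let $h=r_1-|A_a|$. Since $(u,a)$ is unmatched over $e$, we have $h=\delta((u,a))-1<k$. Given $y_i\in I$, at least $\nu_{1,i}-h$ earlier elements of $A_a$ survive. Splitting according to the first element of $A_a$ in $I$ and using Lemma~\ref{lem:marg}(ii), we get
$$\alpha(a)\le\frac{1+O(k/q)}q\sum_{y_i\in A_a}\bigl(1-1/q+O(q^{-2})\bigr)^{\nu_{1,i}-h}\le\frac{\Sigma_1-h/2}q+O(kq^{-3/2}).$$
The last step holds because $\pi_1=1/q+O(q^{-3/2})$, so each summand is $(1-\pi_1)^{\nu_{1,i}}(1+O(k/q))$, and $h$ of the summands of $\Sigma_1$ are absent. The analogous bound holds for $\beta(\sigma_e(j))$. On one of the two sides $h=k-1$, and $-(k-1)/(2q)+O(kq^{-3/2})\le O(q^{-3/2})$.
\end{proof}

\begin{pro}\label{pro:flat}
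If $m-\kappa(e)\ge1/10$ for every edge $e$ with $t=0$, then $\Psi(\sigma^*)\ge0$.
\end{pro}

\begin{proof}
We straighten the twisted edges of $\sigma^*$ in an order that depends on $j$. Start with $H_j(\sigma^*)$. While the cover is not full, choose a vertex of maximum defect and straighten an edge over which it is unmatched. Once the cover is full, straighten the remaining twisted edges in any order. Every cover in this process is flat, and the last one has $P(G,q)$ colorings.

Fix a twisted edge $e$, and consider the cover just before $e$ is straightened. If $j\notin S_e$, this cover is full, so $\eta=0$. If $j\in S_e$, then Lemma~\ref{lem:fine}(iii) applies, and $\sum_a\eta(a)=O(\sqrt q)$ by~\eqref{eq:eta}. In both cases Lemmas~\ref{lem:step} and~\ref{lem:fine} give
$$D\ge\one_{j\in S_e}\Bigl(1-\frac{\Sigma_1+\Sigma_2}q-O(q^{-3/2})\Bigr)-|E_j|\Bigl(\frac{\Sigma_1\Sigma_2}{q(q-1)}+O\Bigl(\frac{1+\mu}{q^{5/2}}\Bigr)\Bigr)+\frac{0.9}{q^2}\sum_{a\in S_e-\{j\}}\mu_a.$$
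Here the last term has absorbed the errors involving $\mu_a$ and $\mu_b$.

A nonadjacent pair in $X_1\times X_2$ contributes to $\mu_a$ for every $a\ne j$, with no exceptions when $j\notin S_e$ and at most two when $j\in S_e$. So the sums $\sum_{a\in S_e-\{j\}}\mu_a$ total at least $(q-2)s_e\mu$ as $j$ varies. By Lemma~\ref{lem:marg}(iii), $W=W_1(1+O(q^{-3/2}))$, where $W_1>0$ depends only on $G$, $e$, and $q$. By~\eqref{eq:count}, the sum of $D/W$ over all $j$ is thus at least
$$\frac{s_e}{qW_1}\Bigl(q-\Sigma_1-\Sigma_2-\Sigma_1\Sigma_2+\frac34\mu-O(q^{-1/2})\Bigr)=\frac{s_e}{qW_1}\bigl(m-\kappa(e)-O(q^{-1/2})\bigr)\ge0.$$
Summing over $e$ and using the inequality in Lemma~\ref{lem:step} gives $\Psi(\sigma^*)\ge0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:degree} and~\ref{thm:order}}\label{sub:main}

Proposition~\ref{pro:examples} gives the lower bounds in both theorems, as well as the failure of equality in the exceptional case. It remains to prove equality in the other cases.

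\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may increase $\Delta$ to the largest integer with $\Delta^2-\Delta+1\le m$, since this cannot create the exceptional case. With $r=\Delta-1$, we then have $q=r^2+r+h$ for some $0\le h\le2r+1$. In particular $\Delta=\sqrt q+O(1)$.

For an edge with $1\le t\le\Delta-1$ we have $r_i+1\le\Delta-t$, so
$$m-(r_1+1)(r_2+1)\ge t(2\Delta-t)-\Delta\ge t\Delta/2\ge t\sqrt q/3.$$
(By concavity, the middle inequality need only be checked at $t=1$ and $t=\Delta$.) By Propositions~\ref{pro:triangles} and~\ref{pro:flat}, it now suffices to show that $m-\kappa(e)\ge1/10$ whenever $t=0$.

If $r_1<r$ or $r_2<r$, then $\kappa(e)\le r(r+1)\le m-1$. So suppose $r_1=r_2=r$. Then $\pi_1$ and $\pi_2$ both equal $\pi=(q+r)/q^2=r^{-2}+O((1+h)r^{-4})$, and
$$\Sigma:=\sum_{i=0}^{r-1}(1-\pi)^i=r-\binom r2\pi+\binom r3\pi^2+O(r^{-2})=r-\frac12+\frac2{3r}+O\Bigl(\frac{1+h}{r^2}\Bigr).$$
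Hence $(\Sigma+1)^2=r^2+r+\frac{19}{12}+O((1+h)/r)$.

By the degree bound, a vertex of $X_1$ has no more neighbors in $X_1$ than it has non-neighbors in $X_2$. So $G[X_1]$ has at most $\mu/2$ edges, and $\Sigma_1\le\Sigma+\pi\mu/2$. The same holds for $\Sigma_2$. Therefore
$$m-\kappa(e)\ge h+\frac34\mu-\frac7{12}-O\Bigl(\frac{1+h+\mu}r\Bigr).$$
For large $r$ this is at least $1/10$ unless $h=\mu=0$. In that case $m=\Delta^2-\Delta+1$ and the component containing $e$ is $K_{\Delta,\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Increase $n$ to the largest integer with $\lfloor n^2/4\rfloor\le m$. Then $n=2\sqrt q+O(1)$, so we may take $\Delta\le3\sqrt q$. Every edge satisfies $r_1+r_2+2\le n-t$. When $t\ge1$ this gives
$$m-(r_1+1)(r_2+1)\ge\frac{n^2-1-(n-t)^2}4\ge\frac{nt}4\ge\frac{t\sqrt q}3,$$
so Proposition~\ref{pro:triangles} applies. By Proposition~\ref{pro:flat}, we may assume that some edge $e=uv$ has $t=0$ and $m-\kappa(e)<1/10$.

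Since $\Sigma_i\le r_i$ and $(r_1+1)(r_2+1)\le m$, this edge has $\mu=0$ and $(r_1+1)(r_2+1)=m$. It follows that $r_1+r_2+2=n$ and $|r_1-r_2|\le1$, and so $V(G)=X_1\cup X_2\cup\{u,v\}$. If $G[X_1]$ had an isolated vertex, then
$$r_1-\Sigma_1\ge\frac1{2q}\sum_i\nu_{1,i}\ge\frac{r_1-1}{2q},\qquad\text{whence}\qquad m-\kappa(e)\ge\frac{(r_1-1)(r_2+1)}{2q}>\frac1{10}.$$
So $G[X_1]$ has no isolated vertex, and neither does $G[X_2]$. As $\mu=0$, every edge other than $e$ lies in a triangle. Hence $\sigma^*$ twists no edge other than $e$.

Write $Z(H_j(\sigma^*))=(1+\theta_j)P(G,q)$. Since $(\xi_1+1)(\xi_2+1)\le m$, Lemma~\ref{lem:single} gives $\sum_j\theta_j\ge0$. This is the desired inequality when $\sigma=\sigma^*$. Otherwise, note that $F(a,b)=O(1/q)$ for $e$ by~\eqref{eq:pair}. So $D=O(1)$ in Lemma~\ref{lem:step}, and $\theta_j=O(q^{-2})$. Proposition~\ref{pro:triangles} now gives
\[\Psi(\sigma)\ge\tfrac12q^{-5/2}+\sum_j(\theta_j-\theta_j^2)\ge\tfrac12q^{-5/2}-O(q^{-3})>0.\qedhere\]
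\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

We now assume only that $q/\Delta$ exceeds a large absolute constant. We adapt to covers the expansion used by Sokal~\cite{S01} and the interpolation of its weights used by Zhang and Dong~\cite{ZD26} for list coloring. Two standard facts are needed. First, a vertex of $G$ lies in at most $(3\Delta)^k$ subtrees with $k$ edges~\cite{S01}. Second, in a graph with ordered edges and vertex set $U$, the sum of $(-1)^{|A|}$ over the connected spanning edge sets $A$ is $(-1)^{|U|-1}$ times the number of spanning trees with no broken circuit~\cite{W32}. A \emph{broken circuit} is a cycle with its least edge removed.

\begin{lem}\label{lem:full}
Suppose $q\ge c/2$. Let $H$ be a full $q$-fold cover of $G$ whose lists are labeled by a common set of $q$ colors, and suppose exactly $\Lambda$ edges of $H$ join different colors. Then
$$\log\frac{Z(H)}{P(G,q)}\ge-\frac{\Lambda}{q^4}\bigl(c+O(\Delta)\bigr).$$
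This estimate holds with equality if $G$ is triangle-free and all $\Lambda$ edges lie over one edge of $G$ that is in $c$ cycles of length 4.
\end{lem}

\begin{proof}
Order $E(G)$. A tree in $G$ has exactly $q$ copies over it in $H$. For nonempty $U\subseteq V(G)$, let $(-1)^{|U|-1}w_1(U)$ count the copies of spanning trees of $G[U]$ that contain no broken circuit of the subgraph of $H$ induced by their vertices. Let $w_0$ be the same function for the cover with identity matchings. For $0\le\lambda\le1$ put $w_\lambda=(1-\lambda)w_0+\lambda w_1$, and let $Z_\lambda(Y)$ be the sum of $\prod_{U\in\Pi}w_\lambda(U)$ over all partitions $\Pi$ of $Y\subseteq V(G)$. Inclusion-exclusion and the second fact give $Z_1(V(G))=Z(H)$ and $Z_0(V(G))=P(G,q)$.

We claim that $Z_\lambda(Y)/Z_\lambda(Y-\{v\})=q+O(\Delta)\ge q/2$ for $v\in Y$. Indeed, expanding by the part containing $v$ and using induction on $|Y|$, this ratio differs from $q$ by at most $q\sum_{k\ge1}(3\Delta)^k(2/q)^k\le12\Delta$. The derivative of $Z_\lambda(V(G))$ is $\sum_U(w_1(U)-w_0(U))Z_\lambda(V(G)-U)$. Integrating the logarithmic derivative therefore gives
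\begin{equation}\label{eq:expand}
\log\frac{Z(H)}{P(G,q)}=\sum_U(w_1(U)-w_0(U))\rho_U,\qquad 0<\rho_U=(q+O(\Delta))^{-|U|}\le(2/q)^{|U|}.
\end{equation}

For a cycle $\Gamma$ of $G$, let $q-\omega(\Gamma)$ be the number of copies of $\Gamma$ over it in $H$. A spanning tree of $G[U]$ with no broken circuit of $G$ contributes equally to $w_0(U)$ and $w_1(U)$. Any other spanning tree $T$ contains a broken circuit $\Gamma-e$. It contributes nothing to $w_0(U)$ and at most $\omega(\Gamma)$ copies to $w_1(U)$, and it can be recovered from the unicyclic graph $T+e$. Hence
$$w_1(U)-w_0(U)=(-1)^{|U|-1}\sum_J\epsilon_J\,\omega(\Gamma_J),\qquad 0\le\epsilon_J\le1,$$
where $J$ runs over the connected unicyclic subgraphs of $G$ with vertex set $U$, and $\Gamma_J$ is the cycle of $J$. We may take $\epsilon_J=1$ when $J$ is an induced cycle.

For a cycle $\Gamma$ of length $\ell$, the first fact shows that the graphs $J\ne\Gamma$ with $\Gamma_J=\Gamma$ satisfy $\sum_J\rho_{V(J)}\le(2/q)^\ell((1-6\Delta/q)^{-\ell}-1)$. So the right side of~\eqref{eq:expand} is $\sum_\Gamma\gamma_\Gamma\,\omega(\Gamma)$, where
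\begin{itemize}
\item $\gamma_\Gamma=q^{-3}(1+O(\Delta/q))>0$ if $\ell=3$;
\item $\gamma_\Gamma\ge-q^{-4}(1+O(\Delta/q))$ if $\ell=4$, with equality if $\Gamma$ is induced;
\item $|\gamma_\Gamma|\le(4/q)^\ell$ if $\ell\ge5$.
\end{itemize}

Let $A$ be the adjacency matrix of $G$. The diagonal entries of $A^4$ are at most $\Delta(c+2\Delta)$. Since $A^4$ is positive semidefinite, all its entries obey this bound. Thus for $\ell\ge5$ an edge lies in at most $\Delta^{\ell-4}(c+2\Delta)$ cycles of length $\ell$. Also $\omega(\Gamma)$ is at most the number of edges over $\Gamma$ that join different colors. So the cycles with $\ell\ge5$ contribute $O(\Lambda(c+\Delta)\Delta q^{-5})=O(\Lambda\Delta q^{-4})$, while the sum of $\omega(\Gamma)$ over 4-cycles is at most $c\Lambda$. This proves the inequality. In the special case there are no triangles, all 4-cycles are induced, and the last sum is exactly $c\Lambda$.
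\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $q\ge c/2$. Complete $H_j(\sigma)$ to a full cover by inserting one edge over each $e$ with $j\in S_e$. By two uses of Lemma~\ref{lem:marg}(i), each insertion lowers $\log Z$ by $q^{-2}(1+O(\Delta/q))$. The completed cover has $\Lambda\le\sum_e|S_e-\{j\}|$. So Lemma~\ref{lem:full} and~\eqref{eq:count} give
$$\Psi(\sigma)\ge q^{-3}\bigl(q-c-O(\Delta)\bigr)\sum_es_e.$$
This is nonnegative for $q\ge c+C_1\Delta$, where $C_1$ is a large absolute integer. The upper bound follows.

Now suppose $G$ is triangle-free. Taking $C\ge2C_1$, we may assume $c\ge2C_1\Delta$. Let $q=c-C_1\Delta$, so that $q\ge\max\{c/2,C_1\Delta\}$. Choose an edge $e$ in $c$ cycles of length 4, let $\sigma_e$ be an $m$-cycle, and twist no other edge. Each completed cover has $\Lambda=q$, so for every $j$,
$$\log\frac{Z(H_j)}{P(G,q)}=q^{-3}\bigl(q-c+O(\Delta)\bigr)<0.$$
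Hence $P_{DP}(M,m)<P(M,m)$, and $\tau_{DP}(M)>c-C_1\Delta$.
\end{proof}

We close by noting that~\eqref{eq:expand}, which does not require $q\ge c/2$, also makes Theorem~\ref{thm:MT}(i) uniform in $G$. If $g$ is odd and $G$ has girth at least $g$, only sets with $|U|\ge g+1$ give negative terms, and each spanning tree of $G[U]$ contributes at most $q$ to $|w_1(U)-w_0(U)|$. So, whenever $q/\Delta$ exceeds an absolute constant,
$$P(G,q)-P_{DP}(G,q)\le4|V(G)|\,(6\Delta/q)^g\,P(G,q).$$

\end{document}
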